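\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Rel}{\operatorname{Rel}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Fast divergence of real Rel trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every real Rel flow, on every connected component of a stratum of translation surfaces with at least two zeros, has a dense set of trajectories which are defined for all time and diverge. In genus $g\geq 3$ the systole along these trajectories can be made to decay faster than any prescribed function. In genus two it can be made smaller than any non-increasing $\varphi$ with $s\varphi(s)\to\infty$. The surfaces we construct have rationally independent vertical periods. Thus divergence requires neither a pseudo-Anosov symmetry nor the vanishing of the Sah--Arnoux--Fathi invariant of the horizontal foliation.
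\end{abstract}

\maketitle

\section{Introduction}

A nonzero holomorphic $1$-form on a closed Riemann surface defines a flat metric with cone points at its zeros, together with a horizontal direction. The resulting object is called a translation surface. Fixing the orders of the zeros gives a moduli space, called a stratum, on which the periods of the form serve as local coordinates.

Suppose there are $n\geq 2$ zeros $z_1,\dots,z_n$, and let $Z=(Z_1,\dots,Z_n)\in\R^n$ be a vector whose entries are not all equal. Sliding each $z_i$ horizontally with speed $Z_i$, while the periods of closed curves stay fixed, defines the \emph{real Rel flow} $X_s=\Rel_{sZ}X$. A trajectory stops if two zeros collide, and it is defined for all $s\in\R$ if $X$ has no horizontal saddle connection. Real Rel flows resemble the horocycle flow: they commute with it, and the geodesic flow renormalizes them. But no horocycle diverges, whereas Hooper and Weiss \cite{HW} discovered that the Arnoux--Yoccoz surfaces have divergent Rel trajectories.

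Those examples are very special. They are self-similar, their periods are algebraic, and their Sah--Arnoux--Fathi (SAF) invariants vanish. This leaves room for a non-divergence theorem that holds in other strata, or away from algebraic exceptions, or at least for a bound on the rate of escape. The purpose of this paper is to show that in genus at least three there is no theorem of any of these kinds.

Let $\sys(X)$ be the length of the shortest closed curve on $X$ that is not null-homologous. If $\sys(X_s)\to 0$, then $X_s$ leaves every compact subset of the stratum, and the underlying Riemann surfaces leave every compact subset of moduli space. Call $X$ \emph{totally irrational} if no nonzero relative integral homology class has vertical period zero. Precise definitions are in \S\ref{sec:basics}, earlier work is discussed in \S\ref{sec:related}, and \S\ref{sec:outline} describes the proofs.

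\begin{thm}\label{thm:main}
Let $\HH$ be a connected component of a stratum of genus $g\geq 3$ with at least two zeros, and let $Z$ be non-constant. Let $\varphi:[0,\infty)\to(0,\infty)$ be any non-increasing function. Then every nonempty open subset of $\HH$ contains uncountably many totally irrational surfaces $X$ such that
\[
\sys(\Rel_{sZ}X)<\varphi(s)\qquad\text{for all sufficiently large } s.
\]
\end{thm}

A totally irrational surface has no horizontal saddle connection. So its trajectory is defined for all time, and its horizontal foliation is minimal. Independence of the periods also implies that the SAF invariant of this foliation is nonzero. Moreover the surface has no affine pseudo-Anosov map. Indeed, if such a map fixes the zeros and has derivative $D$, then $D-\mathrm{Id}$ sends relative periods to absolute periods, and it is invertible on the rational span of the latter.

In genus two we obtain the same conclusion under a restriction on the rate.

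\begin{thm}\label{thm:two}
The conclusion of Theorem \ref{thm:main} holds for $\HH=\HH(1,1)$ if $s\varphi(s)\to\infty$ as $s\to\infty$.
\end{thm}

Together the two theorems cover all real Rel flows. After rescaling they also hold in the locus $\HH_1\subset\HH$ of surfaces of area one. They have the following consequence for typical orbits.

\begin{cor}\label{cor:mass}
For every real Rel flow, there is a residual set of $X\in\HH_1$ for which the measures $\frac1T\int_0^T\delta_{X_s}\,ds$ tend to the zero measure along some sequence $T\to\infty$.
\end{cor}

\begin{remark}
Our results concern $s\to+\infty$, and we do not control the negative half of the same trajectory. We do not know whether the restriction on $\varphi$ in Theorem \ref{thm:two} is necessary.
\end{remark}

\subsection{Related work and ideas}\label{sec:related}

\subsubsection{Non-divergence}
Margulis \cite{Mar} proved that unipotent trajectories in the space of lattices do not diverge. For the horocycle flow on strata this is due to Veech \cite{Vee}, and Minsky and Weiss \cite{MW1} proved a quantitative version. Such statements are the usual first step in studying orbit closures and equidistribution. The times for which a real Rel trajectory is defined were determined in \cite{MW2,BSW}.

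\subsubsection{Known Rel trajectories}
For each $g\geq3$, Hooper and Weiss \cite{HW} exhibit a divergent trajectory in one component of $\HH(g-1,g-1)$. It has cylinders of circumference of order $1/s$. Divergence is preserved by upper triangular matrices, so their computation of orbit closures also shows that divergent trajectories are dense in that component when $g\geq 4$. In $\HH(1,1)$ they find a divergent ray, which ends in a collision in backward time. As far as we know, all earlier examples of divergence in infinite time are derived from these.

McMullen \cite{McM} studied the cascades of cylinder decompositions that occur along Rel trajectories in genus two. Ospina constructed trajectories in $\HH(1,1)$ that are neither recurrent nor divergent \cite{Osp1}, and orbit closures with no affine structure \cite{Osp2}. In the other direction, Winsor \cite{Win} proved that every real Rel flow has a dense orbit. Chaika and Weiss \cite{CW} deduced mixing from a measure classification announced by Brown, Eskin, Filip and Rodriguez Hertz. Corollary \ref{cor:mass} shows that the typical orbit in the sense of category is far from equidistributed.

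\subsubsection{Singular linear forms}
Khintchine \cite{Khi} constructed linear forms with rationally independent coefficients which take arbitrarily small values on integer vectors, at every scale. His method is to pass from one rational subspace to another, and to leave each only after the next has been reached. Dani \cite{Dan} interpreted such forms as divergent trajectories of diagonal flows. Weiss \cite{Wei} gave an abstract version of the method, which applies also to Teichm\"uller geodesics. Our final argument follows this scheme. The main work is to find loci that play the role of the rational subspaces, and to show that one can pass between them.

\subsubsection{Orbit closures}
To show that these loci are dense we use theorems of Eskin, Mirzakhani and Mohammadi \cite{EM,EMM} and of Avila, Eskin and M\"oller \cite{AEM}. Equidistribution for the upper triangular group was applied to Rel foliations earlier in \cite{HW,Win}.

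\subsection{Outline of the paper and the proofs}\label{sec:outline}
The loci we use consist of surfaces with a \emph{twin}. This is a pair of horizontal saddle connections of the same length, making prescribed angles, which collapse together under the flow.
\begin{itemize}
\item In \S\ref{sec:twins} we describe twins by a slit construction, and show that surfaces with a twin are dense.
\item In \S\ref{sec:loop} we tilt the two saddle connections slightly in opposite directions. The zeros then miss each other and leave behind a very short loop. We give a criterion for this loop to survive.
\item In \S\ref{sec:next} we show that the tilted surface can be given a second, longer twin, in such a way that the short loop survives until the second twin collapses. When $g\geq 3$ the second twin is chosen \emph{before} the size of the tilt, and this is the source of the arbitrary rate. In genus two the two choices are linked.
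\item In \S\ref{sec:proofs} we iterate this step and prove the results above.
\end{itemize}

\section{Basics}\label{sec:basics}

\subsection{Strata, periods, prongs}
Let $S$ be a closed oriented surface of genus $g\geq2$ and let $\Sigma=\{z_1,\dots,z_n\}\subset S$. We write $\HH(k_1,\dots,k_n)$ for the stratum of translation surfaces, of any area, with a zero of order $k_i\geq1$ at $z_i$. Zeros are labeled. On auxiliary surfaces we also allow marked points, of order $0$, and these count as endpoints of saddle connections.

The holonomy of a path $\alpha$ is $\hol(\alpha)=(x(\alpha),y(\alpha))$. The classes $x,y\in H^1(S,\Sigma;\R)$ are local coordinates on the stratum. We identify nearby surfaces using a common triangulation by saddle connections. A family of saddle connections with disjoint interiors is linearly independent in $H_1(S,\Sigma;\Q)$ if and only if its complement is connected.

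Horizontal leaves and horizontal saddle connections are always oriented to the right. A \emph{prong} is the germ of a horizontal separatrix at a zero, and we use the same letter for the separatrix. Incoming and outgoing prongs alternate, at angle $\pi$. If $e$ is an incoming prong, a leaf running just above $e$ continues just above an outgoing prong, which we call $e^\up$. A leaf just below $e$ continues just below an outgoing prong $e^\dn$. A \emph{chain} is a concatenation of one or more horizontal saddle connections. On a surface without horizontal saddle connections, every horizontal separatrix is dense.

\subsection{Real Rel}
Fix a non-constant $Z\in\R^n$. For a path $\alpha$ on $X$ from $z_j$ to $z_i$ put
\begin{equation}\label{eq:xs}
x_s(\alpha)=x(\alpha)+s(Z_i-Z_j).
\end{equation}
The trajectory $X_s=\Rel_{sZ}X$ is the path in the stratum with period coordinates $(x_s,y)$. The map $(X,s)\mapsto X_s$ is defined and continuous on an open set. We use the following facts; see \cite[Theorem 1.2 and the section on real Rel]{MW2} and \cite[\S6]{BSW}.

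\begin{prop}\label{prop:rel}
Let $T>0$. The surface $X_s$ is defined for all $s\in[0,T]$ if and only if $x_T(\sigma)>0$ for every horizontal saddle connection $\sigma$ of $X$. In that case there are homeomorphisms $X\to X_s$ which preserve the labeled zeros and the oriented measured horizontal foliation, and which take any path $\alpha$ between zeros to a path with holonomy $(x_s(\alpha),y(\alpha))$.
\end{prop}

\subsection{The systole}
The function $\sys$ is positive and continuous on each stratum. Put $K=n(\max_i Z_i-\min_i Z_i)$.

\begin{lem}\label{lem:lip}
The function $s\mapsto\sys(X_s)$ is $K$-Lipschitz on its interval of definition.
\end{lem}

\begin{proof}
The systole of $X_s$ is realized by a concatenation of saddle connections. It visits each zero at most once, since otherwise it would split into two shorter closed curves, one of them not null-homologous. So it consists of at most $n$ saddle connections. These persist for $s'$ near $s$, and \eqref{eq:xs} gives $\sys(X_{s'})\leq\sys(X_s)+K|s'-s|$. A continuous function that satisfies this near every $s$ is $K$-Lipschitz.
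\end{proof}

\section{Twins}\label{sec:twins}

\subsection{Twins and slits}

\begin{dfn}
A \emph{twin from $z_j$ to $z_i$} is a pair $P=(\sigma_+,\sigma_-)$ of horizontal saddle connections from $z_j$ to $z_i$, of the same length $\ell$, such that:
\begin{enumerate}
\item there is an incoming prong $e$ at $z_j$ such that $\sigma_+$ starts along $e^\up$ and $\sigma_-$ starts along $e^\dn$;
\item the terminal prongs $\varepsilon_\pm$ of $\sigma_\pm$ satisfy $\varepsilon_+^\dn=\varepsilon_-^\up$, and we call this outgoing prong $f$;
\item $\sigma_+$ and $\sigma_-$ are linearly independent in $H_1(S,\Sigma;\Q)$.
\end{enumerate}
We call $e$ the \emph{entrance} and $f$ the \emph{exit} of $P$. The case $i=j$ is allowed.
\end{dfn}

Twins arise from a slit construction of the kind used in \cite{KZ,EMZ}. Let $Y$ have genus $g-1$ and distinguished points $p_1,\dots,p_n$, whose orders are obtained from $(k_1,\dots,k_n)$ by subtracting $1$ in position $i$ and $1$ in position $j$. Let $I$ be a horizontal segment of length $\ell$ ending at $p_i$, and let $J$ be one starting at $p_j$. We require them to be embedded, to contain no other distinguished point, and to be disjoint (except at $p_i$, if $i=j$). Cut along $I$ and $J$, and reglue to form two segments $\sigma_\pm$ as follows:
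\begin{equation}\label{eq:glue}
\begin{array}{c|cc}
 & \text{the side above it} & \text{the side below it}\\ \hline
\sigma_+ & \text{above } I & \text{below } J\\
\sigma_- & \text{above } J & \text{below } I
\end{array}
\end{equation}
The result is a surface $\mathcal S(Y)\in\HH(k_1,\dots,k_n)$ with a twin $(\sigma_+,\sigma_-)$. Its entrance is the leaf arriving at the left end of $I$, and its exit is the leaf leaving the right end of $J$. Conversely, cutting along a twin and undoing \eqref{eq:glue} produces such a surface $Y$, which is connected by (3). The slits persist on surfaces near $Y$, and $\mathcal S$ is continuous.

A horizontal saddle connection of $\mathcal S(Y)$ other than $\sigma_\pm$ becomes one of $Y$ after we prolong it by $J$ if it starts along $f$, and by $I$ if it ends along $e$. This is a bijection onto the horizontal saddle connections of $Y$.

The twin $P$ persists on the nearby surfaces which satisfy
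\begin{equation}\label{eq:locus}
y(\sigma_+)=y(\sigma_-)=0,\qquad x(\sigma_+)=x(\sigma_-).
\end{equation}
We say that $P$ is \emph{generic} on $X$ if the kernel of $y$ on $H_1(S,\Sigma;\Q)$ is spanned by $\sigma_\pm$. Any twin can be made generic by an arbitrarily small change of $y$ alone.

\begin{lem}\label{lem:generic}
If $P$ is generic on $X=\mathcal S(Y)$, then $\sigma_\pm$ are the only horizontal saddle connections of $X$, and $Y$ has none.
\end{lem}

\begin{proof}
The class of a third horizontal saddle connection would lie in the span of $\sigma_\pm$. It would therefore stay horizontal on $\mathcal S(Y')$ for all $Y'$ near $Y$. This is impossible, since we may take $Y'$ without horizontal saddle connections.
\end{proof}

\subsection{Existence}
Kontsevich and Zorich \cite{KZ} classified the components of strata. There are hyperelliptic components in $\HH(2g-2)$ and $\HH(g-1,g-1)$. For $g\geq4$, every stratum has in addition two components distinguished by spin parity if all orders are even, and one component otherwise. For $g=3$, the strata $\HH(4)$ and $\HH(2,2)$ have two components each, distinguished by parity, one of which is hyperelliptic. All other strata with $g\leq3$ are connected. Labeling the zeros does not change this list \cite{Boi}.

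\begin{lem}\label{lem:exist}
Suppose $i\neq j$, or $n=1$. Then every component $\HH$ of $\HH(k_1,\dots,k_n)$ contains a surface with a twin from $z_j$ to $z_i$.
\end{lem}

\begin{proof}
Take $Y$ without horizontal saddle connections, and take short slits. Then $X=\mathcal S(Y)$ lies in the right stratum, and we must reach each component.

Let $g\geq4$. If $Y$ lies in a hyperelliptic component and its involution exchanges $I$ and $J$, then the involution passes to $X$. It gains two fixed points, the midpoints of $\sigma_\pm$, so $X$ lies in the hyperelliptic component. Conversely, suppose $X$ lies in a hyperelliptic component. Its involution acts by $-1$ on $H_1(S,\Sigma;\Q)$, so it reverses each of the two horizontal saddle connections $\sigma_\pm$. It therefore passes to $Y$, and $Y$ lies in a hyperelliptic component. Since $Y$ has genus at least three, we are free to choose it inside or outside such a component.

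It remains to show that, when $g\geq 3$ and all $k_m$ are even, both parities occur for the same $Y$. The parity is the Arf invariant of the quadratic form $q=\operatorname{ind}+1$ on $H_1(X;\Z/2)$, where $\operatorname{ind}$ is the winding number of a simple closed curve. Fix a geometric symplectic basis for $Y$ away from the slits. We complete it by two curves, and see what happens when $J$ is turned to the next outgoing prong at $p_j$.

If $i\neq j$, take a small loop $c$ around $J$, and a curve $d$ which crosses $\sigma_+$ once and avoids $\sigma_-$ and the basis. Then $q(c)=k_j+1=1$. Turning $J$ drags one end of $d$ through an angle $2\pi$, which changes $q(d)$ and hence the parity.

If $i=j$, let $(2m-1)\pi$ be the angle of the sector at $p_i$ that runs from above $J$ to above $I$. One curve leaves $I$ upward, traverses this sector, and goes around the free end of $J$ to enter $J$ from below. The other is defined in the same way with $I$ and $J$ exchanged. Their winding numbers are $\mp m$, so they contribute $m+1$ to the parity. Both $m=1$ and $m=2$ can be realized.
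\end{proof}

\subsection{Density}
Let $g_t=\left(\begin{smallmatrix}e^t&0\\0&e^{-t}\end{smallmatrix}\right)$ and $u_r=\left(\begin{smallmatrix}1&r\\0&1\end{smallmatrix}\right)$. These matrices take twins to twins. We need the following results.

\begin{thm}[\cite{EM,EMM,AEM}]\label{thm:EMM}
Each component $\HH$ contains a countable family of proper immersed submanifolds with the following properties.
\begin{enumerate}
\item In period coordinates each is locally a finite union of sets $\{(x,y):x,y\in W\}$. Here $W$ is a proper subspace of $H^1(S,\Sigma;\R)$ whose image in $H^1(S;\R)$ is symplectic.
\item If $X\in\HH_1$ lies on none of them, then $\frac1T\int_0^T\int_0^1\delta_{g_tu_rX}\,dr\,dt$ converges to the Masur--Veech probability measure $\mu$ as $T\to\infty$.
\end{enumerate}
The submanifolds are invariant under rescaling.
\end{thm}

\begin{prop}\label{prop:dense}
Suppose $i\neq j$, or $n=1$. Then every $X\in\HH$ is a limit of surfaces with a generic twin from $z_j$ to $z_i$. We may prescribe either the entrance, as any incoming prong at $z_j$, or the exit, as any outgoing prong at $z_i$.
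\end{prop}

\begin{proof}
Start with the twin of Lemma \ref{lem:exist}, and let $c=\sigma_+-\sigma_-$. This is a nonzero absolute homology class. On the locus \eqref{eq:locus} the coordinate $x$ ranges over an open subset of the hyperplane $\{x(c)=0\}$. If an open part of the locus lay in one of the sets in Theorem \ref{thm:EMM}(1), then $W$ would be this hyperplane. But the image of the hyperplane in $H^1(S;\R)$ has odd dimension. By Baire's theorem there is a surface $X^0$ with a twin, of area one, to which (2) applies.

Let $\widehat\HH_1\to\HH_1$ be the finite cover obtained by marking an incoming prong at $z_j$, and let $\hat\mu$ be the lift of $\mu$. The universal cover of $\SL_2(\R)$ acts on $\widehat\HH_1$ preserving $\hat\mu$, and rotation by $2\pi$ permutes each fiber cyclically. Lift $X^0$ by marking the entrance of its twin. Any limit of the lifted averages in (2) is $g_t$-invariant and projects to $\mu$. It therefore has a bounded $g_t$-invariant density with respect to $\hat\mu$. By Mautner's lemma the density is invariant under both horocycle subgroups, hence under the whole group. So it is constant on fibers, and thus constant.

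It follows that the lifted points $g_tu_rX^0$ are dense in $\widehat\HH_1$. Each has a twin whose entrance is the marked prong. Rescale, and perturb $y$ to make the twin generic. The argument for the exit is the same.
\end{proof}

\section{The short loop left by a twin}\label{sec:loop}

\subsection{Obstacles}
Let $a$ be a path on $X$ from a zero to itself, with no zero in its interior, along which $\int dy$ is strictly increasing. A \emph{right obstacle} for $a$ is a path that follows $a$ from its start to an interior point, and then follows the horizontal leaf to the right until it ends at a zero. \emph{Left obstacles} are defined by following the leaf to the left. Obstacles join zeros, so \eqref{eq:xs} applies to them.

\begin{lem}\label{lem:obstacle}
Suppose that $X_s$ is defined, that $x_s(b)>|x(a)|$ for every right obstacle $b$, and that $x_s(b)<-|x(a)|$ for every left obstacle $b$. Then $\sys(X_s)\leq|\hol(a)|$.
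\end{lem}

\begin{proof}
Transport $a$ to $X_s$ by Proposition \ref{prop:rel}. Its holonomy $(\xi,h)$ does not change, and obstacles go to obstacles. Parametrize $a$ by height $r\in[0,h]$, and let $w(r)$ be the horizontal holonomy of $a|_{[0,r]}$ on $X_s$. Slide the point $a(r)$ along its leaf by the signed distance $\xi r/h-w(r)$. This distance is continuous in $r$ and vanishes at both ends. No zero is met for $0<r<h$, since that would produce an obstacle violating the hypothesis. The result is a closed saddle connection with holonomy $(\xi,h)$. It is not null-homologous because $h>0$.
\end{proof}

\subsection{Opening a twin}
Let $P=(\sigma_+,\sigma_-)$ be a twin on $X$ from $z_j$ to $z_i$, with $Z_j>Z_i$. Its \emph{collapse time} is $t=\ell/(Z_j-Z_i)$. If $P$ is generic, then $X_s$ is defined for $0\leq s<t$, by Lemma \ref{lem:generic} and Proposition \ref{prop:rel}.

We say that a surface $X'$ near $X$ \emph{opens} $P$ if on $X'$ we have
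\[
y(\sigma_+)>0>y(\sigma_-).
\]
Then height increases along the loop at $z_i$ which runs backward along $\sigma_-$ and then forward along $\sigma_+$. Slide the middle part of this loop slightly to the left along the leaves, so that it crosses $e$ instead of passing through $z_j$. This is possible by condition (1) in the definition of a twin. Call the resulting loop $a$. Its class is $\sigma_+-\sigma_-$. The leaves that meet its interior are the separatrix $e$ and the leaves that cross $\sigma_+$ or $\sigma_-$.

The short segment of $e$ between $a$ and $z_j$ gives a right obstacle $b_0$, which we call \emph{principal}. It satisfies
\begin{equation}\label{eq:principal}
x_s(b_0)=-x(\sigma_-)+s(Z_j-Z_i),
\end{equation}
so it moves out of the way at about the collapse time. The other obstacles are controlled by the chains of $X$.

\begin{lem}\label{lem:chains}
Given $R$, the following holds for every $X'$ that opens $P$ and is close enough to $X$. Let $b\neq b_0$ be an obstacle for $a$ whose horizontal part has length at most $R$. Then, up to adding the class of $a$:
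\begin{enumerate}
\item if $b$ is a right obstacle, it is homologous to a chain of $X$ that starts along $f$;
\item if $b$ is a left obstacle, it is homologous to $-(C+\sigma_-)$, where $C$ is a chain of $X$ that ends along $e$.
\end{enumerate}
\end{lem}

\begin{proof}
A leaf that crosses $\sigma_+$ passes just above $z_j$ and just below $z_i$. A leaf that crosses $\sigma_-$ passes just below $z_j$ and just above $z_i$. By the definition of a twin, in both cases it arrives alongside $e$ and departs alongside $f$.

As $X'\to X$, a horizontal segment of length at most $R$ on $X'$ becomes uniformly close to a horizontal path on $X$, which may pass through zeros. If the segment ends at a zero, so does this path. Thus the part of $b$ beyond $\sigma_\pm$ follows a chain of the stated kind. The same reasoning applies to a left obstacle along $e$ itself.
\end{proof}

\section{Passing from one twin to the next}\label{sec:next}

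List the speeds in non-decreasing order, repeating $Z_m$ exactly $k_m$ times. The list has $N=2g-2$ entries. There are three cases, and in each we declare certain twins to be \emph{admissible}.
\begin{itemize}
\item[(A)] \emph{No $N-1$ entries are equal.} Then $g\geq3$. Let $z_i,z_{i'},z_j,z_{j'}$ be the zeros giving entries $1,2,N-1,N$ respectively. We have $Z_i<Z_j$ and $Z_{i'}<Z_{j'}$, and each index $m$ occurs at most $k_m$ times among $i,i',j,j'$. Twins from $z_j$ to $z_i$ and from $z_{j'}$ to $z_{i'}$ are admissible.
\item[(B)] \emph{$N-1$ entries are equal, and $g\geq3$.} Then all zeros have the same speed except for one simple zero $z_j$. Rotation by $\pi$ conjugates the flow of $Z$ to that of $-Z$, so we may assume that $z_j$ is faster than the rest. Twins from $z_j$ to any other zero are admissible.
\item[(C)] \emph{$g=2$.} Let $z_j$ be the faster zero. Twins from $z_j$ to the other zero are admissible.
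\end{itemize}
Let $\varphi$ be as in Theorem \ref{thm:main}, with $s\varphi(s)\to\infty$ in case (C).

\begin{prop}\label{prop:next}
Let $X$ have a generic admissible twin $P$ with collapse time $t$. Let $U$ be a neighborhood of $X$, and let $\eta,T>0$. Then some $X'\in U$ has a generic admissible twin $P'$, with collapse time $t'>T$, such that:
\begin{enumerate}
\item the four saddle connections of $P$ and $P'$ have linearly independent classes;
\item $\sys(X'_s)<\varphi(t')/2$ for $t+\eta\leq s<t'$.
\end{enumerate}
\end{prop}

The proof takes up the rest of this section. Throughout, $P=(\sigma_+,\sigma_-)$ goes from $z_j$ to $z_i$ and has length $\ell$, entrance $e$ and exit $f$. (In case (A) the other type is treated in the same way.) We write $X=\mathcal S(Y)$. By Lemma \ref{lem:generic}, $Y$ has no horizontal saddle connection. Hence every horizontal saddle connection on a surface close enough to $Y$ is as long as we wish.

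\subsection{The main case}\label{sec:A}
We treat case (A).

\emph{Step 1: a second twin.} The points $p_{i'}$ and $p_{j'}$ are distinct zeros of $Y$, of positive order. Forget the marked points of $Y$, apply Proposition \ref{prop:dense}, and put the marked points back in general position. We obtain $Y^*$ near $Y$ whose only horizontal saddle connections form a twin $(\tau_+,\tau_-)$ from $p_{j'}$ to $p_{i'}$.

If $j'=i$, we choose its entrance to be a prong that does not contain $I$. If $i'=j$, we choose its exit to be a prong that does not contain $J$. The inequalities between speeds show that at most one of these two situations occurs. Let $\ell'$ be the length of $\tau_\pm$ and put $t'=\ell'/(Z_{j'}-Z_{i'})$. We take $Y^*$ so close to $Y$ that $X^*=\mathcal S(Y^*)$ lies in the interior of $U$ and $t'>T$. From now on $t'$ is fixed.

It may happen that one of $\tau_\pm$ begins with $J$ (only if $j'=j$), and that one of them ends with $I$ (only if $i'=i$). Let $\tau_\pm^0$ be what remains of $\tau_\pm$ when the slits are removed. The horizontal saddle connections of $X^*$ are $\sigma_\pm$ and $\tau^0_\pm$. Their complement is $Y^*\setminus(\tau_+\cup\tau_-\cup I\cup J)$. This is connected, because $\tau_+\cup\tau_-$ does not separate and any slit not contained in it has a free end. So the four classes are independent.

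Define chains $\tilde\tau_\pm$ on $X^*$, from $z_{j'}$ to $z_{i'}$, by the rule
\begin{equation}\label{eq:lift}
\tilde\tau_\pm \text{ is } \tau_\pm \text{ with each slit that it contains replaced by } \sigma_\mp .
\end{equation}
The sector of angle $2\pi$ around the entrance of $(\tau_+,\tau_-)$ lies above $\tau_+$ and below $\tau_-$. The sector around its exit lies below $\tau_+$ and above $\tau_-$. By our choice of prongs, no slit cuts through either sector. Table \eqref{eq:glue} now shows that on $X^*$ these same sectors lie between the initial prongs, and between the terminal prongs, of $\tilde\tau_+$ and $\tilde\tau_-$.

\emph{Step 2: opening $P$.} Keep $x$ fixed, and change $y$ by $O(\delta)$ so that
\begin{equation}\label{eq:tilt}
y(\sigma_\pm)=\pm\delta,\qquad y(\tilde\tau_\pm)=0 .
\end{equation}
For small $\delta>0$ the chains $\tilde\tau_\pm$ straighten to horizontal saddle connections. To check this for $\tilde\tau_+$, put its endpoints at height $0$. If it begins with $\sigma_-$, then its next vertex has height $-\delta$, and on $X^*$ the chain has angle $\pi$ above that vertex. If it ends with $\sigma_-$, then the preceding vertex has height $\delta$, and the chain has angle $\pi$ below that vertex. So the horizontal segment at height $0$ passes each intermediate vertex on the side where the angle is $\pi$. The check for $\tilde\tau_-$ is symmetric.

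We obtain a twin $P'=(\tilde\tau_+,\tilde\tau_-)$ of length $\ell'$, and (1) holds. A much smaller change of $y$ makes $P'$ generic. Call the resulting surface $X'$. It opens $P$, and it tends to $X^*$ as $\delta\to0$. On $X'$ we have $x(a)=0$ and $y(a)<3\delta$, and $X'_s$ is defined for $0\leq s<t'$.

\emph{Step 3: the obstacles.} Let $t<s<t'$, and put
\[
u=x_s(\sigma_\pm)<0,\qquad v=x_s(\tilde\tau_\pm)>0 .
\]
If $\tau_\pm$ contains $m_\pm$ slits, then $x_s(\tau^0_\pm)=v-m_\pm u$. We claim that
\begin{equation}\label{eq:chain}
x_s(C)\geq v-u
\end{equation}
for every chain $C$ of $X^*$ that starts along $f$ or ends along $e$.

Suppose $C$ starts along $f$. Then one of $\tau_\pm$ begins with $J$, so $j'=j$ and $i'\neq j$. Hence the only horizontal saddle connection that can end at $z_j$ is a $\tau^0_\pm$ for which $\tau_\pm$ ends with $I$. Each occurrence of $\sigma_+$ or $\sigma_-$ in $C$ is preceded by this saddle connection, and we group the two together. Each remaining saddle connection of $C$ forms a group by itself. Every group has $x_s\geq v$. The first group has $x_s\geq v-u$, because of the slit $J$. This proves \eqref{eq:chain}. If $C$ ends along $e$, then $i'=i$, and we group each $\sigma_\pm$ with its successor instead.

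Apply Lemma \ref{lem:chains} at $X^*$ with $R=\ell+1+Kt'$. For small $\delta$, independent of $s$, the obstacles for $a$ on $X'$ are as follows.
\begin{itemize}
\item The principal obstacle has $x_s=-u>0$.
\item Any other obstacle with horizontal part of length at most $R$ has $x_s\geq v-u>0$ if it is a right obstacle, and $x_s\leq -v<0$ if it is a left obstacle. This follows from \eqref{eq:chain} and $x(a)=0$.
\item An obstacle with a longer horizontal part has $x>Kt'$ if it is a right obstacle, and $x<-Kt'$ if it is a left obstacle. So $x_s$ has the same sign as $x$.
\end{itemize}
Lemma \ref{lem:obstacle} gives $\sys(X'_s)<3\delta$ for $t<s<t'$. Choosing $\delta<\varphi(t')/6$ proves (2).\qed

\subsection{One moving simple zero}\label{sec:B}
In cases (B) and (C) the point $p_j$ is a regular point of $Y$, so no twin of $Y$ starts there. On the other hand, the obstacles are easier to control.

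\begin{lem}\label{lem:simple}
In cases (B) and (C), $X$ has a neighborhood $U_0$ with the following property. Suppose $X'\in U_0$ opens $P$ and has an admissible twin $P'$, with collapse time $t'$, whose saddle connections do not cross $\sigma_\pm$. Then $\sys(X'_s)\leq|\hol(a)|$ for $t+\eta\leq s<t'$.
\end{lem}

\begin{proof}
The simple zero $z_j$ has only two outgoing separatrices, and on $X'$ they form $P'$. No other horizontal saddle connection shrinks, so $X'_s$ is defined for $0\leq s<t'$. Neither of these separatrices meets the interior of $a$, so no left obstacle ends at $z_j$.

Since $P$ is generic, no chain of $X$ starts along $f$ or ends along $e$. By Lemma \ref{lem:chains}, if $U_0$ is small then every non-principal right obstacle has $x>1$, every left obstacle has $x<-1$, and $|x(a)|<1$. The value $x_s(b)$ is constant unless $b$ ends at $z_j$, in which case it increases. So these inequalities persist for $s\geq0$. By \eqref{eq:principal}, for small $U_0$ we also have $x_s(b_0)>|x(a)|$ when $s\geq t+\eta$. Now apply Lemma \ref{lem:obstacle}.
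\end{proof}

We treat case (B). The surface $Y$ has genus at least two. Choose zeros $p_m$ and $p_{i'}$ of positive order on $Y$, distinct unless there is only one. Choose an incoming prong $e'$ at $p_m$ that does not contain $I$. The separatrix $e'$ is dense in $Y$, so an arbitrarily small move of the marked point $p_j$ puts it on $e'$.

Forgetting the marked points, approximate $Y$ by a surface with a generic twin $(\tau_+,\tau_-)$ from $p_m$ to $p_{i'}$ with entrance $e'$ (Proposition \ref{prop:dense}). Put $p_j$ back on $e'$, and put $p_i$ back in general position if it is a marked point. We obtain $Y^*$, as close to $Y$ as we like, with exactly three horizontal saddle connections. They are $\tau_+$, $\tau_-$, and a segment $\kappa$ of $e'$ from $p_j$ to $p_m$, which begins with $J$.

On $X^*=\mathcal S(Y^*)$ the horizontal saddle connections are $\sigma_\pm$, $\tau^0_\pm$ and $f=\kappa\setminus J$. As in \S\ref{sec:A} their complement is connected, since $\kappa$ has a free end at $p_j$. So the five classes are independent. Apply the rule \eqref{eq:lift} to the paths $\kappa\tau_\pm$. This gives chains from $z_j$ to $z_{i'}$,
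\[
\tilde\tau_\pm=\sigma_\mp\, f\,\tau^0_\pm ,
\]
followed by one more $\sigma_\mp$ if $\tau_\pm$ ends with $I$. They have the same length $\ell'$. We take $Y^*$ so close to $Y$ that $X^*$ lies in the interior of $U\cap U_0$ and $t'=\ell'/(Z_j-Z_{i'})>T$.

Now keep $x$ fixed, and impose \eqref{eq:tilt} together with $y(f)=0$. Along $\tilde\tau_+$, both ends of $f$ have height $-\delta$, and on $X^*$ the chain has angle $\pi$ above both. A final $\sigma_-$ is treated as before, and $\tilde\tau_-$ is symmetric. So for small $\delta$ the chains straighten to horizontal saddle connections. Wherever one of them runs alongside $\sigma_\pm$, it shares an endpoint with it and stays on one side. Hence they do not cross $\sigma_\pm$.

They form an admissible twin $P'$. Its entrance is the incoming prong at $p_j$, whose neighbors above and below are $\sigma_-$ and $\sigma_+$ by \eqref{eq:glue}. Its exit is that of $(\tau_+,\tau_-)$. Property (1) follows from the independence of the five classes. Make $P'$ generic by a much smaller change of $y$. Then $|\hol(a)|<3\delta$, and Lemma \ref{lem:simple} gives (2) once $\delta<\varphi(t')/6$.\qed

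\subsection{Genus two}
We treat case (C). Now $Y$ is a torus with two marked points. Approximate it by a torus $Y^*$ whose horizontal leaves are closed, of length $\lambda$, with $p_i$ and $p_j$ on different leaves. We may assume that $X^*=\mathcal S(Y^*)$ lies in the interior of $U\cap U_0$.

The surface $X^*$ consists of two horizontal cylinders, $A_+$ above the leaf of $p_j$ and $A_-$ below it. By \eqref{eq:glue}, $A_+$ has bottom boundary $\sigma_-f$ and top boundary $e\sigma_-$. Likewise $A_-$ has top boundary $\sigma_+f$ and bottom boundary $e\sigma_+$. Let $\beta_+$ be a saddle connection crossing $A_+$ upward from $z_j$ to $z_i$, and let $\beta_-$ be one crossing $A_-$ downward from $z_j$ to $z_i$. The classes $\sigma_\pm$, $\beta_\pm$ and $f$ form a basis of $H_1(S,\Sigma;\Q)$, and $e$ is homologous to $f$.

For a large integer $M$, keep the holonomies of $\beta_\pm$ and $f$, and set
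\[
\hol(\sigma_\mp)=(\ell,0)-\tfrac1M\hol(\beta_\pm).
\]
The resulting surface opens $P$, and it tends to $X^*$ as $M\to\infty$. On it, the two classes
\[
\tau_\mp=\beta_\pm+M(\sigma_\mp+f)
\]
both have holonomy $(M\lambda,0)$.

These classes are represented by saddle connections. Indeed, the universal cover of the deformed annulus $A_+$ is the region between the graphs of two non-increasing piecewise linear functions, which decrease strictly exactly along the lifts of $\sigma_-$. The class $\tau_-$ joins the initial point of such a lift on the lower graph to the terminal point of such a lift on the upper graph. These two points have the same height, so the open segment between them lies strictly between the graphs. The same argument applies to $\tau_+$ in $A_-$.

Thus $\tau_\pm$ do not cross $\sigma_+$ or $\sigma_-$. Each $\tau_\pm$ starts and ends along the prongs that $\sigma_\pm$ used on $X^*$. The four classes $\sigma_\pm,\tau_\pm$ are independent. So $P'=(\tau_+,\tau_-)$ is an admissible twin satisfying (1), with $t'=M\lambda/(Z_j-Z_i)$. Finally,
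\[
|\hol(a)|=\tfrac1M\,|\hol(\beta_+)-\hol(\beta_-)|=\frac{C}{t'},
\]
with $C$ independent of $M$. Since $s\varphi(s)\to\infty$, for large $M$ we have $t'>T$ and $C/t'<\varphi(t')/2$. Make $P'$ generic by a small change of $y$, and apply Lemma \ref{lem:simple}. This completes the proof of Proposition \ref{prop:next}.\qed

\section{Khintchine's argument}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:two}]
Replacing $\varphi(s)$ by $\int_s^{s+1}\varphi$, we may assume that $\varphi$ is continuous. Let $B_0$ be a closed ball in a period chart, inside the given open set. List the nonzero classes of $H_1(S,\Sigma;\Z)$ as $w_1,w_2,\dots$, in such a way that each occurs at two consecutive indices. To obtain uncountably many surfaces, it suffices to find one that avoids any given sequence $W_1,W_2,\dots$ of totally irrational points of $B_0$.

By Proposition \ref{prop:dense}, some $X^1$ in the interior of $B_0$ has a generic admissible twin $P_1$, with collapse time $t_1$. On $X^1_s$ this twin forms a closed curve which is not null-homologous and whose length tends to $0$ as $s\to t_1$. So there is $s_0\in(0,t_1)$ such that
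\begin{equation}\label{eq:induct}
\sys(X^m_s)<\varphi(s)\qquad\text{for } s_0\leq s<t_m
\end{equation}
holds with $m=1$.

Suppose that $X^m$ lies in the interior of $B_{m-1}$, has a generic admissible twin $P_m$ with collapse time $t_m$, and satisfies \eqref{eq:induct}. Choose $\eta>0$ with
\[
\eta<\min(1,t_m-s_0),\qquad 2K\eta<\varphi(t_m+1)/2 .
\]
Choose a closed ball $B_m\subset B_{m-1}$ centered at $X^m$, so small that:
\begin{itemize}
\item[(i)] for every $X\in B_m$, the surface $X_s$ is defined for $0\leq s\leq t_m-\eta$, and $\sys(X_s)<\varphi(s)$ for $s_0\leq s\leq t_m-\eta$;
\item[(ii)] if $y(w_m)\neq0$ at $X^m$, then $y(w_m)\neq0$ throughout $B_m$;
\item[(iii)] $W_m\notin B_m$.
\end{itemize}
Conditions (i) and (ii) can be met by continuity, and (iii) because $X^m$ is not totally irrational.

Apply Proposition \ref{prop:next} with $U$ the interior of $B_m$ and $T=t_m+1$. Call the outcome $X^{m+1}$, $P_{m+1}$, $t_{m+1}$. We check \eqref{eq:induct} for $m+1$. On $[s_0,t_m-\eta]$ it holds by (i). On $[t_m+\eta,t_{m+1})$ it holds by Proposition \ref{prop:next}(2). For $|s-t_m|\leq\eta$, Lemma \ref{lem:lip} gives
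\[
\sys(X^{m+1}_s)<\varphi(t_{m+1})/2+2K\eta<\varphi(t_m+1)\leq\varphi(s).
\]
So the induction continues, and $t_m\to\infty$.

Let $X\in\bigcap_m B_m$. By (i), $\sys(X_s)<\varphi(s)$ for all $s\geq s_0$. By genericity and Proposition \ref{prop:next}(1), no nonzero class has vertical period zero on both $X^m$ and $X^{m+1}$. So (ii) shows that $X$ is totally irrational. By (iii) it is none of the $W_m$.
\end{proof}

To obtain surfaces of area one, apply the theorems to the function $\varphi(2s)/2$ and to surfaces of area close to one, and use $(cX)_s=c\,X_{s/c}$.

\begin{proof}[Proof of Corollary \ref{cor:mass}]
For $m\geq2$, let $O_m$ be the set of $X\in\HH_1$ for which there is $T\geq m$ such that $X_s$ is defined on $[0,T]$ and $\sys(X_s)<1/m$ on $[T/m,T]$. This set is open, and it is dense by Theorems \ref{thm:main} and \ref{thm:two}. Since $\sys$ is bounded below on compact sets, every $X\in\bigcap_m O_m$ has the required property.
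\end{proof}

\end{document}
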